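\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\tm}{\operatorname{time}}

\begin{document}

\title{The Running Time of Constructible Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of \textsc{Koepke}, ordinal \textsc{Turing} machines with ordinal parameters compute exactly the constructible sets of ordinals. We determine how long these computations take. For constructible reals, and more generally for constructible unbounded subsets of cardinals of $L$, we find the least running time up to finitely many steps. It is a sum of \textsc{Jensen}'s projecta. For arbitrary constructible sets of ordinals we find it up to a finite factor. This yields all infinite ordinals $\alpha$ such that the sets computable in fewer than $\alpha$ steps are exactly the sets of ordinals in $L_\alpha$.
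\end{abstract}

\section{Introduction}

An ordinal computation and the constructible hierarchy are both processes which run along the ordinals. \textsc{Koepke} \cite{Koepke} showed that they produce the same sets of ordinals. We compare their \emph{speeds}. For a set $x\subseteq\Ord$ let $\tm(x)$ be the least number of steps in which a multitape ordinal machine, given finitely many ordinal parameters, writes $x$ on a blank tape and stops. \textsc{Koepke}'s theorem says that $\tm(x)<\infty$ if and only if $x\in L$.

An infinite ordinal is \emph{additively}, \emph{multiplicatively} or \emph{exponentially closed} if the ordinals below it are closed under the respective operation. For a limit ordinal $\theta=\omega\beta$ let $S_\theta=J_\beta$ be the level of \textsc{Jensen}'s hierarchy of ordinal height $\theta$. Call $\alpha$ \textbf{slow} if
\[
\alpha=\kappa\cdot\beta,\quad \kappa,\beta\text{ are additively closed},\quad \beta<\kappa^\omega,\quad \kappa\text{ is a cardinal in }S_{\kappa+\beta}.
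\]
For example $\omega^2$ and $\omega_1^L\cdot\omega$ are slow. The ordinal $\omega^{\omega+1}$ is not slow, and neither is any multiplicatively closed ordinal.

\begin{theorem}\label{local}
For an infinite ordinal $\alpha$ the following are equivalent:
\begin{enumerate}[a)]
\item for all sets $x\subseteq\Ord$, $\tm(x)<\alpha$ if and only if $x\in L_\alpha$;
\item $\alpha$ is additively closed and not slow.
\end{enumerate}
\end{theorem}

We also determine what is computable below a slow ordinal $\alpha=\kappa\cdot\beta$. Fix $m<\omega$ with $\alpha\le\kappa^m$. For $x\subseteq\alpha$ let $\hat x$ be the $m$-ary relation on $\kappa$ which consists of the base $\kappa$ expansions of the elements of $x$.

\begin{theorem}\label{slow}
If $\alpha=\kappa\cdot\beta$ is slow, then $\tm(x)<\alpha$ if and only if $x$ is a bounded subset of $\alpha$ and $\hat x\in S_{\kappa+\beta}$.
\end{theorem}

Together these theorems give $\tm(x)$ up to a finite factor for every set of ordinals $x\in L$. They come from an exact analysis. For a limit ordinal $\theta$ let $M^n_\theta=(S_{\rho_n},\in,A_n)$ be the $n$-th reduct of $S_\theta$. Here $\rho_n=\rho_n(\theta)$ is the $\Sigma_n$-projectum, taken as an ordinal height, $A_n$ is the standard code, and $M^0_\theta=S_\theta$. Definability always allows parameters.

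\begin{definition}\label{scale}
For an amenable structure $M=(S_\theta,\in,A)$ let $c(M)$ be the least ordinal which is mapped cofinally into $\theta$ by a total $\Sigma_1(M)$ function. Let $\Lambda(M)$ consist of the sets
\[
\{u\in S_\theta\mid \exists i<c(M)\ P(u,i)\},\qquad P\in\Pi_1(M).
\]
For a limit ordinal $\theta$ put $n_0=0$ and
\[
n_{k+1}=\begin{cases}n_k+2,&\text{if }c(M^{n_k}_\theta)\ge\rho_{n_k+1}(\theta);\\ n_k+1,&\text{otherwise.}\end{cases}
\]
Let $M_{\theta,k}=M^{n_k}_\theta$ and $h_{\theta,k}=\rho_{n_k}(\theta)$. The pairs $(\theta,k)$, ordered lexicographically, are the \textbf{stages}. Their \textbf{times} are given by $\tau(\omega,0)=\omega$ and
\[
\tau(\theta,k+1)=\tau(\theta,k)+h_{\theta,k+1},\qquad \tau(\theta,0)=\sup_{\xi<\theta,\,k<\omega}\tau(\xi,k)\quad(\theta>\omega).
\]
We write $\tau(\theta)$ for $\tau(\theta,0)$.
\end{definition}

\begin{theorem}\label{exact}
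For every stage $(\theta,k)$ and every $x\subseteq h_{\theta,k+1}$,
\[
x\in\Lambda(M_{\theta,k})\iff\tm(x)<\tau(\theta,k)+\omega\iff\tm(x)<\tau(\theta,k+1).
\]
In particular, let $x\in L$ be an unbounded subset of an infinite cardinal $\kappa$ of $L$, and let $(\theta,k)$ be the first stage with $\theta\ge\kappa$ and $x\in\Lambda(M_{\theta,k})$. Then
\[
\tau(\theta,k)\le\tm(x)<\tau(\theta,k)+\omega .
\]
\end{theorem}

Several local forms of \textsc{Koepke}'s theorem are known. \textsc{Koepke} and \textsc{Seyfferth} \cite{KS} showed that machines with time and space $\alpha$ capture $\alpha$-recursion theory for admissible $\alpha$, and their computation of bounded truth works for exponentially closed $\alpha$. See \cite{Carl,COW} for further work on machines with bounded resources. \textsc{Koepke} and \textsc{Siders} \cite{KSi} obtained an ordinal polynomial time bound for a truth predicate. Polynomial bounds cannot separate $\kappa\cdot\omega$ from $\kappa^2$, so we need algorithms which run in linear time, and matching lower bounds.

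On tapes of length $\omega$, \textsc{Hamkins} and \textsc{Lewis} \cite{HL} matched the times below $\omega^2$ with the arithmetical hierarchy. The closest predecessor of Theorem \ref{exact} is the \emph{Theory Machine} of \textsc{Friedman} and \textsc{Welch} \cite{FW}. It writes the theory of $J_\beta$ at time $\omega^2\cdot(\beta+1)$, without parameters, along a countable initial segment of the hierarchy whose levels project to $\omega$. Theorem \ref{exact} covers all levels and all projecta. \textsc{Welch} \cite{Welch} has pointed out that the $\Sigma_2$ limit rule is an obstacle to doing fine structure with machines. Definition \ref{scale} describes the mismatch: a limit of the computation advances by two reducts or by one. The case distinction is that between weak admissibility and strong inadmissibility in $\beta$-recursion theory \cite{Friedman}. The view of master codes as iterated jumps is that of \textsc{Hodes} \cite{Hodes}.

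\section{Ordinal Machines}

We use the machines with several tapes on which the algorithms of \cite{Koepke} are written. Machines with one tape are treated in the last section.

A machine has finitely many states, numbered by natural numbers, and finitely many tapes of length $\Ord$ with entries $0$ and $1$. Every tape has its own head. Depending on the state and the scanned symbols, a command writes symbols, moves each head by at most one cell, and selects the next state. A left move from $0$ or from a limit position leads to $0$. At a limit time $t$, the state $q(t)$ and the cell contents are the inferior limits of their earlier values, and head $j$ is at
\[
H_j(t)=\liminf_{s\to t,\ q(s)=q(t)}H_j(s).
\]
Initially all heads are at $0$ and the output tape is blank. The other tapes contain finitely many $1$'s, whose positions are the \emph{parameters}. After the machine has stopped we regard its configuration as constant. Note that $H_j(t+s)\le H_j(t)+s$.

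A head returns to $0$ after \emph{finitely} many left moves. It recognizes that position with the help of a companion tape on which only cell $0$ is marked. So programs can be composed with a finite loss of time.

Our algorithms are built from loops ``for $\xi<\gamma$ do \dots'', where $\gamma$ is marked on a tape and $\xi$ is the position of a head. The first state of a loop is smaller than the states of its body. Every round ends by clearing its scratch tapes and resetting its working heads. After a limit number $\lambda$ of rounds the machine is therefore in the first state of the loop, with $\xi=\lambda$, with blank scratch tapes and with the working heads at $0$. If $\lambda=\gamma$ it leaves the loop in finitely many steps. A cell of a tape which is kept between rounds is only ever overwritten by its new value. Hence a set which grows from round to round is correctly represented at limits by the union of its values.

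\section{Algorithms in Linear Time}

Call a subroutine \emph{fast} if there is $b<\omega$ such that on ordinal arguments $\le\xi$ it takes at most $(\xi+2)^b$ steps. Fast subroutines are closed under composition and under loops bounded by an argument. Since the first $\xi$ rounds of a loop with a fast body take at most $(\xi+2)^{b+1}$ steps, we have:
\begin{equation}\label{loop}
\parbox{0.85\textwidth}{If $\kappa$ is multiplicatively closed, a loop over $\xi<\kappa$ whose body is fast in $\xi$ takes fewer than $\kappa+\omega$ steps.}
\end{equation}

Copying and comparing ordinals, and accessing a given cell, are fast. So are the \textsc{G\"odel} pairing function and its inverses: run through the pairs in their canonical order by nested loops, and advance a further head once for every pair. An infinite ordinal is closed under pairing exactly if it is multiplicatively closed, so this property has a fast test. For such $\kappa$ we store a relation on $\kappa$ by iterated pairing as a subset of $\kappa$, called its \emph{table}.

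\begin{lemma}\label{fo}
Let $\varphi$ be a first-order formula in $<$, pairing and finitely many relation symbols. There are a program and $n<\omega$ such that, given a multiplicatively closed $\kappa$ and tables of relations on $\kappa$, the program writes the table of the relation defined by $\varphi$ in fewer than $\kappa\cdot n$ steps.
\end{lemma}

\begin{proof}
We use one loop over $\xi<\kappa$ for each subformula. For an atomic formula or a Boolean combination, round $\xi$ decodes $\xi$ as a tuple, looks up finitely many entries in the available tables, and writes the result into cell $\xi$. For $\exists v\,\psi$, round $\xi$ decodes $\xi$ as $(\vec u,v)$. If $\xi$ is in the table of $\psi$, it enters $\vec u$ into an initially empty table. Further loops copy the result and clear the scratch tapes. All loop bodies are fast, so (\ref{loop}) applies.
\end{proof}

Constants below $\kappa$ can be supplied as tables with one element. We call an application of Lemma \ref{fo} an \emph{update}.

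We use the following form of \textsc{Jensen}'s auxiliary hierarchy, see \cite{SZ}. There are rudimentary functions $F_0,\dots,F_r$, with $F_0(u,v)=u$, such that the sets
\[
S_0=\emptyset,\qquad S_{\zeta+1}=\bigcup_{i\le r}F_i''(S_\zeta\cup\{S_\zeta\})^2,\qquad S_\lambda=\bigcup_{\zeta<\lambda}S_\zeta\quad(\lambda\text{ a limit})
\]
are transitive and $S_{\omega\beta}=J_\beta$. For rudimentary $F,G$ the relation $F(\vec u)\in G(\vec v)$ is $\Sigma_0$ \cite{Jensen}.

A \emph{$\kappa$-code} for $S_\zeta$ consists of a set $N\subseteq\kappa$ of \emph{names} and the table $R=\{(a,b)\mid d(a)\in d(b)\}$, where $d:N\to S_\zeta$ is some surjection. By extensionality, $d(a)=d(b)$ is definable from $R$. An \emph{ordinal table} for the code is a relation $O\subseteq\{(\xi,a)\mid d(a)=\xi\}$ with domain $\kappa$.

\begin{lemma}\label{build}
Suppose we are given a multiplicatively closed $\kappa$, a $\kappa$-code for $S_\zeta$, an ordinal $\beta$, and the table of a well-order $W$ of type at least $\beta$ on a subset of $\kappa$. There is a loop of $\beta$ rounds, each consisting of a fixed finite number of updates, which after $\iota\le\beta$ rounds holds a $\kappa$-code for $S_{\zeta+\iota}$. Names keep their denotations during the loop.
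\end{lemma}

\begin{proof}
After a preliminary update the initial names have the form $\langle0,a,0\rangle$. Round $\iota$ finds the $W$-least $w$ with $\langle1,w,0\rangle\notin N$ and adds this triple as a name for $S_{\zeta+\iota}$. The elements of that set are named by the old names, so we obtain a code for the transitive set $S_{\zeta+\iota}\cup\{S_{\zeta+\iota}\}$. For all names $a,b$ of this code and all $i\le r$, add $\langle i+2,a,b\rangle$ as a name for $F_i(d(a),d(b))$. A triple which is already present has this denotation anyway. Membership among the named sets is expressed by finitely many fixed $\Sigma_0$ formulas about $S_{\zeta+\iota}\cup\{S_{\zeta+\iota}\}$, so it is obtained by an update. The tables $N$ and $R$ only grow, and at limits they code the union of the earlier levels.
\end{proof}

\begin{lemma}\label{base}
There is a fast subroutine which, given a multiplicatively closed $\kappa$, writes a $\kappa$-code for $S_\kappa$ with an ordinal table.
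\end{lemma}

\begin{proof}
Apply Lemma \ref{build} to the empty code, with $\beta=\kappa$ and the natural order. Then build $O$ in $\kappa$ further updates. Each finds the least $\xi\notin\operatorname{dom}(O)$ and pairs it with all names of the set $\{d(a)\mid a\in\operatorname{ran}(O)\}$.
\end{proof}

\section{Fine Structure and the Time Scale}

We use the following standard facts \cite{Jensen,Devlin,SZ}. In them $\theta$ is a limit ordinal, and $\omega$ counts as admissible.

\begin{enumerate}[(F1)]
\item $S_\theta$ is rudimentarily closed, and $\langle S_\zeta\mid\zeta<\theta\rangle$ is $\Sigma_1(S_\theta)$. The subsets of $S_\theta$ in $S_{\theta+\omega}$ are the definable ones. Every element of $S_\theta$ is $\Sigma_1$-definable from ordinals and, if nonempty, is the image of an ordinal under a map in $S_\theta$. The set $S_\theta$ is a definable subset of $L_\theta$, and it equals $L_\theta$ if $\theta=\omega$ or $\omega\theta=\theta$.
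\item $S_\theta$ has a $\Sigma_1$ \textsc{Skolem} function and universal $\Sigma_n$ relations for $n\ge1$. A transitive $\Sigma_1$-elementary substructure of $S_\theta$ is $S_\theta$ itself or some $S_{\theta'}$ with $\theta'$ admissible. Infinite cardinals of $S_\theta$ are admissible. If $\rho$ is admissible, then it is exponentially closed and there is a $\Sigma_1(S_\rho)$ bijection $\rho\to S_\rho$.
\item We have $\theta=\rho_0\ge\rho_1\ge\dots\ge\omega$, and the structures $M^n_\theta$ are amenable. The ordinal $\rho_{n+1}$ is the least one which is mapped onto $S_{\rho_n}$ by a partial $\Sigma_1(M^n_\theta)$ function, and it is admissible. For $m\ge1$, a subset of $S_{\rho_n}$ is $\Sigma_m(M^n_\theta)$ if and only if it is $\Sigma_{n+m}(S_\theta)$.
\item For $n\ge1$ the set $A_n$ is $\Sigma_n(S_\theta)$. Every $\Sigma_n(S_\theta)$ subset of $S_{\rho_n}$ has the form $\{u\in S_{\rho_n}\mid F(u,p)\in A_n\}$ with $F$ rudimentary and $p\in S_{\rho_n}$.
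\end{enumerate}

Call $X\subseteq M$ \textbf{tame} over $M$ if $u\mapsto X\cap u$ is a total $\Sigma_1(M)$ function from $M$ to $M$. Tame sets are closed under Boolean operations and under quantification over a fixed element of $M$. By (F4) and amenability, every $\Sigma_n(S_\theta)$ subset of $S_{\rho_n}$ is tame over $M^n_\theta$, for $n\ge1$.

\begin{lemma}\label{lambda}
Let $M=(S_\theta,\in,A)$ be amenable and $c=c(M)$.
\begin{enumerate}[a)]
\item $c$ is admissible. If $c<\theta$, it is a cardinal of $S_\theta$.
\item $\Sigma_1(M)\cup\Pi_1(M)\subseteq\Lambda(M)\subseteq\Sigma_2(M)$. The class $\Lambda(M)$ is closed under finite unions, finite intersections and preimages under total $\Sigma_1(M)$ functions.
\item If $P$ is $\Pi_1(M)$, then $\{u\mid P(u,\zeta)\text{ for all sufficiently large }\zeta<\theta\}\in\Lambda(M)$.
\item If a partial $\Sigma_1(M)$ function maps $c$ onto $S_\theta$, then $\Lambda(M)=\Sigma_2(M)$.
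\end{enumerate}
\end{lemma}

\begin{proof}
Let $f:c\to\theta$ be cofinal and $\Sigma_1(M)$.

a) If $c<\theta$, then by minimality it is an infinite cardinal of $S_\theta$, and (F2) applies. If $c=\theta$, then $\Sigma_1$-collection holds in $S_\theta$, because every nonempty element is an image of an ordinal.

b) For $\psi\in\Sigma_0$, the formula $\exists z\,\psi$ is equivalent to $\exists i<c\ \exists z\in S_{f(i)}\,\psi$, and the part after $\exists i<c$ is $\Delta_1(M)$. For intersections use pairing on $c$. The remaining claims are immediate.

c) The condition says $\exists i<c\ \forall\zeta\ge f(i)\ P(u,\zeta)$.

d) Let $g$ be the given function. Send $\langle i,j\rangle<c$ to $g(i)$ if this value and a witness for it lie in $S_{f(j)}$, and to $\emptyset$ otherwise. This is a total $\Sigma_1(M)$ map from $c$ onto $S_\theta$. It turns the leading quantifier of a $\Sigma_2$ formula into a quantifier over $c$.
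\end{proof}

The next lemma is the reason for the choice of the numbers $n_k$. Part a) gives the upper bounds and part b) the lower bounds.

\begin{lemma}\label{key}
Let $X$ be a subset of $M_{\theta,k+1}$.
\begin{enumerate}[a)]
\item If $X$ is $\Sigma_{n_{k+1}}(S_\theta)$, then $X\in\Lambda(M_{\theta,k})$.
\item If $X\in\Lambda(M_{\theta,k})$, then $X$ is tame over $M_{\theta,k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=n_k$ and $c=c(M^n_\theta)$. Suppose $c\ge\rho_{n+1}$. By (F3) and Lemma \ref{lambda} d), $X\in\Lambda(M^n_\theta)$ if and only if $X$ is $\Sigma_{n+2}(S_\theta)$. Both claims follow.

Suppose $c<\rho_{n+1}$. Then a) holds because $\Sigma_1(M^n_\theta)\subseteq\Lambda(M^n_\theta)$. For b) write $X=\{u\mid\exists i<c\ P(u,i)\}$ with $P\in\Pi_1(M^n_\theta)$. The restriction of $P$ to $S_{\rho_{n+1}}$ is the complement of a $\Sigma_{n+1}(S_\theta)$ subset of $S_{\rho_{n+1}}$, so it is tame over $M^{n+1}_\theta$. As $c$ is an element of that structure, $X$ is tame too.
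\end{proof}

For a limit ordinal $\xi$ let $\kappa_\xi=\min_n\rho_n(\xi)$. By (F3) there is a map from $\kappa_\xi$ onto $S_\xi$ which is definable over $S_\xi$. Moreover:
\begin{equation}\label{definable}
\parbox{0.85\textwidth}{If $X\subseteq\kappa_\xi$ is definable over $S_\xi$, then for all large $k$ it lies in $\Lambda(M_{\xi,k})$ and is tame over $M_{\xi,k}$.}
\end{equation}
Since $\tau(\xi)+\omega\le\tau(\xi+\omega)\le\tau(\xi)+\xi\cdot\omega$, we have $\theta\le\tau(\theta)\le\theta^3$. By continuity, $\tau(\mu)=\mu$ for exponentially closed $\mu$. The next lemma describes the other limit ordinals.

\begin{lemma}\label{width}
Let $\theta$ be a limit ordinal which is not exponentially closed, and let $\mu$ be the largest exponentially closed ordinal below it. Then $\kappa_\xi$ is nonincreasing for limit ordinals $\xi\in[\mu,\theta]$. Choose a limit $\theta_0\in[\mu,\theta)$ such that $\kappa_\xi$ has a constant value $\kappa\le\mu$ on $[\theta_0,\theta)$, and write $\theta=\theta_0+\beta$. Then:
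\begin{enumerate}[a)]
\item $\rho_1(\theta)\le\kappa$ and $c(S_\theta)\le\kappa$.
\item Every bounded subset of $\kappa$ in $S_\theta$ lies in $S_\kappa$.
\item For all large $k_0$, the time $t_0=\tau(\theta_0,k_0)$ satisfies $\tau(\theta)=t_0+\kappa\cdot\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $\theta$ the sequence is nonincreasing on $[\mu,\theta)$, so $\theta_0$ and $\kappa$ exist. Part a) gives $\kappa_\theta\le\kappa$ and continues the induction.

a) For limit $\xi\in[\theta_0,\theta)$, the set $S_\theta$ contains a map from $\kappa$ onto $S_\xi$, and hence a map from $\kappa$ onto each $S_{\xi+n}$. So in $S_\theta$ every nonempty set is an image of $\kappa$. The $\Sigma_1$ hull of $\kappa\cup\{\kappa,\theta_0\}$ in $S_\theta$ is therefore transitive. There is no admissible ordinal in $(\mu,\theta]$, so by (F2) the hull is $S_\theta$. This gives $\rho_1(\theta)\le\kappa$. Since $\theta$ is not admissible, $c(S_\theta)$ is a cardinal of $S_\theta$, and so it is at most $\kappa$.

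b) Such a set is definable over some $S_\xi$ with limit $\xi\in[\theta_0,\theta)$. Apply (\ref{definable}).

c) Take $k_0$ with $h_{\theta_0,k}=\kappa$ for $k>k_0$. For limit $\xi\in(\theta_0,\theta)$, part a) for $\xi$ gives $\rho_n(\xi)=\kappa$ for all $n\ge1$. The stages from $(\theta_0,k_0)$ up to $(\theta,0)$, exclusive, have order type $\beta$, and each step adds $\kappa$ to the time.
\end{proof}

\begin{lemma}\label{notation}
Let $\mu$ be exponentially closed and let $\eta$ be below the next exponentially closed ordinal. Then some well-order of type $\eta$ on a subset of $S_\mu$ is definable over $S_\mu$.
\end{lemma}

\begin{proof}
The claim holds for $\eta=\mu$ and passes to smaller ordinals. It passes from $\eta$ to $\mu^\eta$: take the finite partial functions from the field of the given order to $\mu\setminus\{0\}$, ordered as base $\mu$ expansions. The ordinals $\mu,\mu^\mu,\mu^{\mu^\mu},\dots$ are cofinal in the next exponentially closed ordinal.
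\end{proof}

\section{Computing the Constructible Hierarchy}

We first explain how a limit of updates produces a set in $\Lambda(M)$. Let $M=(S_\theta,\in,A)$ be amenable, $c=c(M)$, and
\[
X=\{\xi<\theta\mid\exists i<c\ \neg E(\xi,i)\},\qquad E\in\Sigma_1(M).
\]
Let $E_\zeta$ be the interpretation of the defining formula of $E$ in $(S_\zeta,\in,A\cap S_\zeta)$, with $E_\zeta=\emptyset$ as long as the parameters are not in $S_\zeta$. These relations increase to $E$. Let $\ell_\zeta(\xi)$ be the least $i<c$ with $\neg E_\zeta(\xi,i)$, or $c$ if there is none. This ordinal is nondecreasing in $\zeta$, and
\begin{equation}\label{stable}
\xi\in X\iff\ell_\zeta(\xi)\text{ is eventually constant, with a value below }c.
\end{equation}
The implication from right to left is clear. Conversely, let $i<c$ be least with $\neg E(\xi,i)$. The function which sends $j<i$ to the least $\zeta$ with $E_\zeta(\xi,j)$ is $\Sigma_1(M)$. Since $i<c$ it is bounded in $\theta$, and beyond its bound $\ell_\zeta(\xi)=i$.

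A \emph{test at $\zeta$} replaces a stored table $K$ by $\{(\xi,i)\mid i<\ell_\zeta(\xi)\}$. It writes $0$ into output cell $\xi$ if row $\xi$ of $K$ has just grown or is all of $c$, and it writes $1$ otherwise. Suppose that a loop performs tests along an increasing cofinal sequence of $\zeta<\theta$, and that $\xi$ is treated in all sufficiently late tests. By (\ref{stable}) and the limit rule, cell $\xi$ then holds $1$ at the end of the loop exactly if $\xi\in X$.

\begin{lemma}\label{sweep}
Let $\rho$ be exponentially closed and let $M=(S_\rho,\in,B)$ be amenable, where $B\subseteq\rho$ is given on a tape. Every $X\subseteq\rho$ in $\Lambda(M)$ can be written in fewer than $\rho+\omega$ steps.
\end{lemma}

\begin{proof}
By (F1) we may assume that the parameters of $E$ are ordinals. If $\rho=\omega$, the test at $\zeta<\omega$ for the cells $\xi<\zeta$ is an ordinary finite computation with oracle $B$.

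Let $\rho>\omega$. The multiplicatively closed ordinals are cofinal in $\rho$. Loop over $\kappa<\rho$, and act only if $\kappa$ is multiplicatively closed, exceeds the parameters, and exceeds $c$ in case $c<\rho$. Produce a code for $S_\kappa$ with an ordinal table by Lemma \ref{base}. The relation $E_\kappa\cap\kappa^2$ is first-order definable from these tables and $B\cap\kappa$. So the test at $\kappa$ for the cells $\xi<\kappa$ consists of a fixed number of updates. (If $c=\rho$, no row is ever all of $c$.) Pairing does not depend on $\kappa$, so the table $K$ can be kept from round to round. The body of the loop is fast in $\kappa$, and (\ref{loop}) applies.
\end{proof}

\begin{lemma}\label{upper}
If $X\subseteq h_{\theta,k+1}$ and $X\in\Lambda(M_{\theta,k})$, then $\tm(X)<\tau(\theta,k)+\omega$.
\end{lemma}

\begin{proof}
We use induction on the stage.

\emph{Case 1: $k=0$ and $\theta$ is exponentially closed.} Then $\tau(\theta)=\theta$, and we apply Lemma \ref{sweep} with $B=\emptyset$.

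\emph{Case 2: $k>0$.} Let $M_{\theta,k}=(S_\rho,\in,A)$. The ordinal $\rho$ is admissible. Take a $\Sigma_1(S_\rho)$ bijection $e:\rho\to S_\rho$ and put $B=e^{-1}[A]$. By admissibility, taking images and preimages under $e$ are $\Sigma_1$ operations on $S_\rho$. Hence $(S_\rho,\in,B)$ is amenable and has the same $\Sigma_1$ relations as $M_{\theta,k}$, and so the same class $\Lambda$. The set $B$ is $\Sigma_{n_k}(S_\theta)$. By Lemma \ref{key} a) and the induction hypothesis it can be written in fewer than $\tau(\theta,k-1)+\omega$ steps. Lemma \ref{sweep} then produces $X$ before time $\tau(\theta,k-1)+\rho+\omega=\tau(\theta,k)+\omega$.

\emph{Case 3: $k=0$ and $\theta$ is not exponentially closed.} Take $\mu,\theta_0,\kappa,\beta$ from Lemma \ref{width}. Then $X\subseteq\kappa$ and $c(S_\theta)\le\kappa$. A definable map from $\kappa$ onto $S_{\theta_0}$ gives a $\kappa$-code for $S_{\theta_0}$ and an ordinal table. By Lemma \ref{notation} and the choice of least preimages it also gives a well-order of type $\beta$ on a subset of $\kappa$. These tables can be joined into one subset of $\kappa$ which is definable over $S_{\theta_0}$. By (\ref{definable}) and the induction hypothesis this set can be written before time $t_0+\omega$, where $t_0=\tau(\theta_0,k_0)$ and $k_0$ is large. Finitely many updates separate the tables.

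Now run the loop of Lemma \ref{build}, and insert the test at $\theta_0+\iota$ for all $\xi<\kappa$ at the start of round $\iota$. The parameter of $E$ has a name $a<\kappa$ from some round on, and we give $a$ to the machine as a parameter. Each test then consists of a fixed number of updates. So for some positive $m,n<\omega$, all $\beta$ rounds are completed by time
\[
t_0+\kappa\cdot m+\kappa\cdot n\cdot\beta=t_0+\kappa\cdot\beta=\tau(\theta).
\]
Here we used that $m+n\cdot\beta=\beta$ for a limit ordinal $\beta$. The machine stops finitely many steps later with output $X$.
\end{proof}

\section{Defining Computations in the Hierarchy}

We now show that no program is faster. The first lemma is the basic property of rudimentary recursion; compare \cite{MB}.

\begin{lemma}\label{rud}
Let $G$ be rudimentary, let $\theta_0<\theta$ be limit ordinals, and let $p\in S_{\theta_0+\omega}$. Put $y_\zeta=G(p,\langle y_\eta\mid\theta_0\le\eta<\zeta\rangle)$. Then $\langle y_\zeta\mid\theta_0\le\zeta<\theta\rangle$ is $\Sigma_1(S_\theta)$, and its proper initial segments lie in $S_\theta$.
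\end{lemma}

\begin{proof}
Being an initial segment of the recursion is a $\Sigma_0$ condition in $p$ and $\theta_0$. So the second claim implies the first. We prove it by induction on $\theta$. It holds at $\theta_0+\omega$ by rudimentary closure, and it is clear at limits of limit ordinals. If it holds at $\theta$, then the sequence up to $\theta$ is definable over $S_\theta$. It therefore lies in $S_{\theta+\omega}$, and so do its finite continuations.
\end{proof}

In particular, if $\rho$ is additively closed, then a rudimentary recursion of length $s<\rho$ with a parameter in $S_\rho$ can be carried out in $S_\rho$. For $\rho=\omega$ this is trivial, and otherwise we run it on an interval $[\theta_0,\theta_0+s]$ below $\rho$. This includes ordinal addition, so the result can be reindexed from $0$.

Fix a program and its parameters. A \emph{$\rho$-segment at time $t$} is a set
\[
\{\xi<\rho\mid\text{cell }\lambda+\xi\text{ of tape }j\text{ holds }1\text{ at time }t\},
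\]
where $j$ is a tape and $\lambda$ is any ordinal. At time $0$ all segments are finite.

Let $\rho$ be additively closed. Put $\lambda_j=0$ if $H_j(t)<\rho$, and otherwise let $\lambda_j$ be the greatest limit ordinal $\le H_j(t)$. During the time interval $[t,t+\rho)$, head $j$ stays in the two \emph{windows} $[0,\rho)$ and $[\lambda_j,\lambda_j+\rho)$. We describe a cell in a window by its offset, an ordinal below $\rho$. Given $s<\rho$, the offsets of the heads up to time $t+s$ stay below some $\gamma<\rho$. So this part of the computation is a rudimentary recursion whose initial data are the state, the positions of the heads in their windows, and the window contents below $\gamma$. We obtain:
\begin{equation}\label{window}
\parbox{0.85\textwidth}{Suppose that all proper initial segments of the window contents at time $t$ lie in $S_\rho$. Then for $s<\rho$ and all large $\gamma<\rho$, the computation from $t$ to $t+s$, restricted to offsets below $\gamma$, is an element of $S_\rho$. It is characterized by a fixed $\Sigma_0$ condition in its initial data.}
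\end{equation}

\begin{lemma}\label{segment}
Let $\rho$ be additively closed and let $M=(S_\rho,\in,A)$ be amenable. If all $\rho$-segments at time $t$ are tame over $M$, then all $\rho$-segments at time $t+\rho$ lie in $\Lambda(M)$.
\end{lemma}

\begin{proof}
Fix a window. By (\ref{window}) and tameness, the relation ``the cell with offset $\xi$ holds $1$ at time $t+s$'' is $\Delta_1(M)$ in $\xi,s<\rho$. By Lemma \ref{lambda} c), the content of the window at time $t+\rho$ lies in $\Lambda(M)$.

An arbitrary segment is cut into finitely many intervals by the endpoints of the windows. Outside the windows it has not changed since time $t$. On an interval inside a window it is the preimage of the window content under a translation $a+r\mapsto a'+r$ with $a,a'<\rho$, and such a map is $\Sigma_1(S_\rho)$. Now apply Lemma \ref{lambda} b).
\end{proof}

To pass limit stages we need a code for the whole configuration. Let $\mu$ be exponentially closed, and let $\theta^*\ge\mu$ be a limit ordinal below the next exponentially closed ordinal. Choose $\eta$, also below that ordinal, such that $\Omega=\mu^\eta>\tau(\theta^*+\omega)$. As in Lemma \ref{notation}, identify the ordinals below $\Omega$ with their base $\mu$ expansions in $S_\mu$. Their order is definable over $S_\mu$. So is the operation $(\lambda,\xi)\mapsto\lambda+\xi$ for $\xi<\mu$, which affects only the last digit.

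An \emph{event} is one of the following statements, with $\lambda<\Omega$, coded as a tuple in $S_\mu$:
\begin{itemize}
\item the state is $q$;
\item cell $\lambda$ of tape $j$ holds $0$;
\item the state is $q$ and head $j$ is at a position $\le\lambda$.
\end{itemize}
For $t<\Omega$ let $C(t)\subseteq S_\mu$ be the set of events which are true at time $t$. Put
\[
C[s,t)=\bigcup_{s\le r<t}C(r),\qquad C^\infty(t)=\bigcap_{s<t}C[s,t).
\]
We record two definability properties. In both, the defining formulas and their parameters do not depend on $t$.

\begin{enumerate}[(D1)]
\item For limit $t$, the set $C(t)$ is definable over $(S_\mu,\in,C^\infty(t))$.

Indeed, the state is the least $q$ whose event lies in $C^\infty(t)$. A cell holds $0$ exactly if its event lies in $C^\infty(t)$. Head $j$ is at the least $\lambda$ such that the event for $q,j,\lambda$ lies in $C^\infty(t)$.

\item If $\rho\le\mu$ is additively closed and the hypothesis of (\ref{window}) holds at $t$, then $C[t,t+\rho)$ and $C(t+\rho)$ are definable over $(S_\mu,\in,C(t))$.

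Indeed, the windows and their contents are definable from $C(t)$. By (\ref{window}) so is the relation $\{(u,s)\mid s<\rho,\ u\in C(t+s)\}$. Then apply (D1).
\end{enumerate}

\begin{lemma}\label{lower}
Let $(\theta,k)$ be a stage with $\mu\le\theta\le\theta^*$, and let $t=\tau(\theta,k)$. Then $C(t)$ is definable over $S_\theta$, and all $h_{\theta,k+1}$-segments at time $t$ lie in $\Lambda(M_{\theta,k})$.
\end{lemma}

\begin{proof}
We use induction on the stage. By Lemma \ref{width}, $h_{\theta,k}\le\mu$ whenever $k\ge1$. For the stage $(\mu,0)$, apply (D2) and Lemma \ref{segment} at time $0$ with $\rho=\mu$.

Suppose that the claim holds for $(\theta,k)$, and let $\rho=h_{\theta,k+1}$. By Lemma \ref{key} b), all $\rho$-segments at time $\tau(\theta,k)$ are tame over $M_{\theta,k+1}$. Now (D2) and Lemma \ref{segment} give the claim for $(\theta,k+1)$, since $h_{\theta,k+2}\le\rho$.

It remains to treat $(\theta,0)$ with $\theta>\mu$. Take $\theta_0,\kappa,\beta,t_0$ from Lemma \ref{width}. For $\iota<\beta$ put
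\[
t_\iota=t_0+\kappa\cdot\iota,\qquad y_{\theta_0+\iota}=\bigl(C(t_\iota),\,C[t_\iota,t_{\iota+1})\bigr).
\]
By the induction hypothesis, $C(t_0)\in S_{\theta_0+\omega}$. For limit $\iota$ we have
\[
C^\infty(t_\iota)=\bigcap_{\iota'<\iota}\ \bigcup_{\iota'\le\iota''<\iota}C[t_{\iota''},t_{\iota''+1}).
\]
Applying a fixed first-order definition over $(S_\mu,\in,Y)$ is a rudimentary operation in $S_\mu$, $Y$ and the parameters. So the last equation, together with the formulas of (D1) and of (D2) for $\rho=\kappa$, specifies a rudimentary recursion which starts from $C(t_0)$. By Lemma \ref{rud}, its values at indices below $\theta$ lie in $S_\theta$.

We check by induction on $\iota$ that these values are the $y_{\theta_0+\iota}$. At limits, the first component is correct by (D1). If the recursion has produced $C(t_\iota)$, then $C(t_\iota)\in S_\theta$. Hence the window contents at time $t_\iota$ are subsets of $\kappa$ which lie in $S_\theta$. By Lemma \ref{width} b) they satisfy the hypothesis of (\ref{window}). So the formulas of (D2) correctly produce $C[t_\iota,t_{\iota+1})$ and $C(t_{\iota+1})$.

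Thus $\langle y_\zeta\mid\theta_0\le\zeta<\theta\rangle$ is $\Sigma_1(S_\theta)$. The times $t_\iota$ are continuous and cofinal in $t=\tau(\theta)$. Therefore an event lies outside $C^\infty(t)$ exactly if it lies outside the second component of $y_\zeta$ for all large $\zeta<\theta$. Lemma \ref{lambda} c) gives $S_\mu\setminus C^\infty(t)\in\Lambda(S_\theta)$. By (D1), $C(t)$ is definable over $S_\theta$. A segment of length at most $\mu$ which starts below $\Omega$ is the preimage of $S_\mu\setminus C^\infty(t)$ under a map in $S_\theta$, so it lies in $\Lambda(S_\theta)$. Segments which start at or above $\Omega$ have not been visited and are finite.
\end{proof}

\section{Running Times}

\begin{proof}[Proof of Theorem \ref{exact}]
The first condition implies the second by Lemma \ref{upper}, and the second implies the third. Let $\rho=h_{\theta,k+1}$ and $t=\tau(\theta,k)$, and suppose that a computation has stopped with output $x\subseteq\rho$ by time $t+s$, where $s<\rho$. By Lemma \ref{lower}, the content $y$ of the output tape below $\rho$ at time $t$ lies in $\Lambda(M_{\theta,k})$. By Lemmas \ref{lower} and \ref{key} b), all $\rho$-segments at time $t$ are tame over $M_{\theta,k+1}$, so (\ref{window}) applies. Hence for some $\gamma<\rho$ we have $x\setminus\gamma=y\setminus\gamma$ and $x\cap\gamma\in S_\rho$. It follows that $x\in\Lambda(M_{\theta,k})$.

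Now let $x$ be unbounded in the $L$-cardinal $\kappa$. All projecta of levels $S_\xi$ with $\xi\ge\kappa$ are at least $\kappa$. So the equivalences apply to $x$ at every stage from $(\kappa,0)$ on, and the upper bound follows. Writing $x$ takes at least $\kappa=\tau(\kappa,0)$ steps. By continuity there is a last stage $(\theta',k')\ge(\kappa,0)$ with $\tau(\theta',k')\le\tm(x)$. Then $\tm(x)<\tau(\theta',k'+1)$, so $x\in\Lambda(M_{\theta',k'})$. Therefore $(\theta,k)\le(\theta',k')$, which gives the lower bound.
\end{proof}

\begin{lemma}\label{fixed}
Let $\alpha>\omega$ be additively closed. If $\alpha=\kappa\cdot\beta$ is slow, then $\kappa+\beta<\alpha=\tau(\kappa+\beta)$, and $\kappa_\xi=\kappa$ for all limit $\xi\in[\kappa,\kappa+\beta)$. If $\alpha$ is not slow, then $\tau(\alpha)=\alpha$.
\end{lemma}

\begin{proof}
For additively closed $\kappa=\omega^a$ and $\beta=\omega^b$ we have $\beta<\kappa\cdot\beta$ if and only if $b<a\cdot\omega$, that is, if and only if $\beta<\kappa^\omega$.

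Let $\alpha=\kappa\cdot\beta$ be slow. Then $\kappa$ is admissible and $\kappa+\beta<\alpha<\kappa^\omega$. For limit $\xi\in[\kappa,\kappa+\beta)$ we have $\kappa_\xi\le\kappa$ by Lemma \ref{width}, and $\kappa_\xi\ge\kappa$ because $\kappa$ is a cardinal in $S_{\xi+\omega}$. So $\tau(\kappa+\beta)=\kappa+\kappa\cdot\beta=\alpha$.

In general, let $\theta\le\alpha$ be the least limit ordinal with $\tau(\theta)\ge\alpha$. For limit $\xi<\theta$ we have $\tau(\xi,k)\le\tau(\xi)\cdot(k+1)<\alpha$, so $\tau(\theta)=\alpha$. Suppose $\theta<\alpha$. We show that $\alpha$ is slow. The ordinal $\theta$ is not exponentially closed, and Lemma \ref{width} gives $\alpha=t_0+\kappa\cdot\beta$ with $t_0<\alpha$. Hence $\alpha=\kappa\cdot\beta$, and $\beta$ is additively closed because $\alpha$ and $\kappa$ are. From $\beta\le\theta<\alpha$ we get $\beta<\kappa^\omega$. So $\kappa\le\mu<\alpha<\kappa^\omega$, which forces $\mu=\kappa$. We may therefore take $\theta_0=\kappa$, and then $\theta=\kappa+\beta$. If $S_\theta$ contained a map from some $\gamma<\kappa$ onto $\kappa$, it would contain one onto $S_\kappa$. Diagonalization would then give a subset of $\gamma$ in $S_\theta\setminus S_\kappa$, against Lemma \ref{width} b). Thus $\kappa$ is a cardinal in $S_{\kappa+\beta}$.
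\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
Suppose $\tm(x)<\alpha$. Then $x$ is bounded in $\alpha$. By Lemma \ref{fixed}, the computation has stopped by a time $t=\tau(\xi,k)$ with $\kappa\le\xi<\kappa+\beta$. Apply Lemma \ref{lower} with $\mu=\kappa$, $\theta^*=\xi$ and $\Omega=\kappa^\omega$, using the natural order on the exponents. The relation $\hat x$ can be read off from $C(t)$, so $\hat x\in S_{\xi+\omega}\subseteq S_{\kappa+\beta}$.

Conversely, let $x\subseteq\kappa\cdot\beta'$ with $\beta'<\beta$, and let $\hat x\in S_{\kappa+\beta}$. The table of $\hat x$ is definable over some $S_\xi$ with limit $\xi\in[\kappa,\kappa+\beta)$. By (\ref{definable}) and Lemma \ref{upper} it can be written before time $\tau(\xi+\omega)\le\alpha$. Now loop over $\iota<\beta'$, keeping a growing table of used $(m-1)$-tuples. Round $\iota$ finds the lexicographically least unused tuple, which is the expansion of $\iota$. It computes the corresponding section of $\hat x$, which is $\{\nu<\kappa\mid\kappa\cdot\iota+\nu\in x\}$, and copies it to the next $\kappa$ cells of the output tape. The output head is never reset. For some $n<\omega$ the rounds take at most $\kappa\cdot n\cdot\beta'<\alpha$ steps in all. As $\alpha$ is additively closed, $\tm(x)<\alpha$.
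\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
\emph{Let $\alpha$ be additively closed and not slow.} The case $\alpha=\omega$ is trivial. The ordinals $\omega^n$ with $2\le n<\omega$ are slow, so we may assume $\alpha\ge\omega^\omega$. Then $\omega\alpha=\alpha$ and $S_\alpha=L_\alpha$. If $\tm(x)<\alpha$, then $x\in S_\alpha$ by (\ref{window}) with $t=0$ and $\rho=\alpha$.

Conversely let $x\in S_\alpha$. If $\alpha$ is exponentially closed, choose a multiplicatively closed $\kappa<\alpha$ with $x\in S_\kappa$. Lemma \ref{base} and one update, with a name for $x$ as a parameter, produce $x$ in fewer than $\kappa^\omega\le\alpha$ steps.

Otherwise apply Lemma \ref{width} to $\theta=\alpha$, with $\theta_0$ so large that $x\in S_{\theta_0}$. Then $\beta=\alpha$, and Lemma \ref{fixed} gives $\kappa\cdot\alpha=\alpha$. Let $x\subseteq\gamma<\theta_0$. An injection $\gamma\to\kappa$ which is definable over $S_{\theta_0}$ carries $(\gamma,<,x)$ to a well-order $W$ with a distinguished subset. By (\ref{definable}) and Lemma \ref{upper}, their tables can be written before time $\tau(\theta_0+\omega)<\alpha$. Loop over $\iota<\gamma$. Round $\iota$ finds the $W$-least element not yet used, records it as used, and appends its membership bit to the output. For some $n<\omega$ the rounds take at most $\kappa\cdot n\cdot\gamma<\kappa\cdot\alpha=\alpha$ steps. So $\tm(x)<\alpha$.

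\emph{Let $\alpha=\kappa\cdot\beta$ be slow.} By Lemma \ref{width} a), a partial map from $\kappa$ onto $S_{\kappa+\beta}$ is definable over $S_{\kappa+\beta}$. Diagonalization gives $x\subseteq\kappa$ with $x\in S_{\kappa+\beta+\omega}\setminus S_{\kappa+\beta}$. Then $x\in L_\alpha$, but $\tm(x)\ge\alpha$ by Theorem \ref{slow}.

\emph{Let $\alpha$ not be additively closed.} Then $\delta\cdot n<\alpha\le\delta\cdot(n+1)$ for an additively closed $\delta$ and some $n$ with $1\le n<\omega$. We first find $y\subseteq\delta$, definable over $S_\delta$, which does not agree with any $\Sigma_2(S_\delta)$ set on a final segment of $\delta$.

Write $0<\xi<\delta$ as $\omega^b\cdot m+\nu$ with $0<m<\omega$ and $\nu<\omega^b$. Put $p(\xi)=\omega^b\cdot v(m)+\nu$, where $v(m)$ is the exponent of $2$ in $m$. The function $p$ takes every value below $\delta$ cofinally often. It is definable over $S_\delta$ because addition is. Let $g$ be a definable map from $\delta$ onto $S_\delta$, and let $U$ be a universal $\Sigma_2(S_\delta)$ relation. Then
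\[
y=\{\xi\mid0<\xi<\delta,\ \neg U(g(p(\xi)),\xi)\}
\]
is as required.

Put $x=y\cup[\delta,\delta\cdot n)$. Then $x\in L_{\delta\cdot n+1}\subseteq L_\alpha$. Suppose that a computation stops with output $x$ before time $\delta\cdot(n+1)$. The output head cannot be at a position $h<\delta$ at a time $s\in[\delta,\delta\cdot n)$. For in that case $n\ge2$, and only $r<\delta\cdot n$ steps remain. The head would never pass $\max(s,h+r)<\delta\cdot n$, whereas $x$ is cofinal in $\delta\cdot n$. After time $\delta\cdot n$ fewer than $\delta$ steps remain, and they affect only a bounded part of $\delta$. So on a final segment of $\delta$, the set $y$ agrees with the output tape at time $\delta$. By Lemma \ref{segment}, that tape content is $\Sigma_2(S_\delta)$. This contradiction shows $\tm(x)\ge\alpha$.
\end{proof}

Theorem \ref{exact} shows that the speed of ordinal machines depends on cofinalities. Let $\kappa$ be an infinite cardinal of $L$. All projecta of $L_\kappa$ equal $\kappa$, so $\tau(\kappa,k)=\kappa\cdot(k+1)$. If $\kappa$ is regular in $L$, then $n_k=2k$. For $x\subseteq\kappa$ and $n\ge1$ we obtain
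\[
\tm(x)<\kappa\cdot(n+1)\iff x\in\Sigma_{2n}(L_\kappa).
\]
If $\kappa=\aleph_\omega^L$, then $L_\kappa$ is admissible, but $i\mapsto\aleph_i^L$ is $\Sigma_2(L_\kappa)$. Hence $n_k=k+1$ and $c(M_{\kappa,k})=\omega$ for $k\ge1$. For $x\subseteq\kappa$ and $n\ge2$ we obtain
\[
\tm(x)<\kappa\cdot(n+1)\iff x=\{\xi\mid\exists i<\omega\ P(\xi,i)\}\text{ for some }P\in\Pi_{n+1}(L_\kappa).
\]
So a further $\kappa$ steps gain two quantifiers at $\aleph_1^L$, but only one at $\aleph_\omega^L$.

\section{Machines with One Tape}

The formal definition in \cite{Koepke} uses a single tape for the parameters, the work and the output. The usual simulation of several tapes by tracks has polynomial cost, which gives the following local form of the theorem for that model.

\begin{theorem}
Let $\alpha$ be multiplicatively closed. A set of ordinals is computable on one tape in fewer than $\alpha$ steps from finitely many parameters below $\alpha$ if and only if it lies in $L_\alpha$.
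\end{theorem}

\begin{proof}
The case $\alpha=\omega$ is trivial, and the forward implication follows from (\ref{window}). Let $\alpha>\omega$ and $x\in L_\alpha$. By Theorem \ref{local}, a multitape computation of $x$ stops before some limit ordinal $\gamma<\alpha$. Its parameters $\ge\gamma$ are never read and can be dropped.

Divide the single tape into groups of $m$ cells, with group $\xi$ starting at $m\cdot\xi$. This gives $m$ tracks. The parameters are supplied in this format, together with marks for the groups $0$ and $\gamma$. A first pass writes $1$ into the first cell of every group $\le\gamma$. Each simulated tape has a track. The simulated state is stored as the length of an initial segment of $1$'s. For each state $q$ and head $j$, a further track stores the head position in the same way, and it is rewritten whenever state $q$ is entered. The inferior limit of initial segments has as its length the inferior limit of their lengths. So after a limit number of simulated steps the tapes, the state, and the position tracks belonging to that state are correct. One step takes a fixed finite number of passes of length $\gamma$.

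It remains to compress the output track. At the start of round $\xi\le\gamma$ the head is at $\xi$, the cells below $\xi$ have their final values, and the cells in $[\xi,m\cdot\xi)$ are blank. If cell $\xi$ holds $1$, then group $\xi$ starts here. Otherwise mark this cell and move right to the next $1$. Read and erase the group, return to $\xi$, write the output bit and move right. Stop if the group was marked as group $\gamma$. Every round is finite, since $m\cdot\xi<\xi+\omega$. The whole computation takes fewer than $\gamma^3<\alpha$ steps.
\end{proof}

For sets which are not covered by Theorem \ref{exact}, the lower terms of $\tm(x)$ also involve the order in which the output head visits the parts of $x$. We have determined their running time only up to a finite factor. We have not determined exact times for machines with one tape, or for computations without parameters.

\end{document}
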